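\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sell}{s\ell}
\DeclareMathOperator{\dell}{d\ell}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}

\begin{document}

\title[Symbolic and divisorial analytic spreads by Cramer's rule]{Finiteness of the symbolic and divisorial analytic spreads by Cramer's rule}
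\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monta\~no proved that, in a ring essentially of finite type over a field, the number of generators grows at most polynomially along the symbolic powers of an ideal and, if the ring is a domain, along any $\RR$-divisorial filtration. We give a short self-contained proof of both theorems. Symbolic powers and the ideals of a divisorial valuation have the form $J^n:h^n$, so they are defined by linear equations. These are solved by Hermann's induction, which needs only Cramer's rule and division by a monic polynomial.
\end{abstract}

\maketitle

\begin{center}{\bf Disclaimer}\end{center}

This note was written by an AI system and has not been refereed. The two finiteness theorems are due to Monta\~no \cite{Montano}. The purpose of the note is to simplify their proofs.

\section{Introduction}

Let $I$ be an ideal of a Noetherian ring $R$. Its \emph{$n$th symbolic power} is
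\[
I^{(n)}=\bigcap_{\frp\in\Min(I)}\bigl(I^nR_\frp\cap R\bigr).
\]
Write $\mu(M)$ for the least size of a generating set of a module $M$. The growth of $\mu(I^{(n)})$ is measured by the \emph{symbolic analytic spread}
\[
\sell(I)=\inf\bigl\{a\in\RR\mid \mu(I^{(n)})=O(n^{a-1})\bigr\}.
\]
Since $\bigoplus_n I^{(n)}$ need not be Noetherian, the theory of Hilbert functions does not show that $\sell(I)<\infty$. Special cases were settled by Dutta \cite{Dutta}, by Dao and Monta\~no \cite{DM}, and by Chen \cite{Chen}. Monta\~no \cite[Theorem~A]{Montano} then proved finiteness for all rings essentially of finite type over a field. We state his theorem with the exponent that our argument gives.

\begin{headthm}\label{thm:A}
Let $\kk$ be any field, and let $R$ be a localization of a quotient of $\kk[x_1,\dots,x_t]$, where $t\ge1$. Every ideal $I\subseteq R$ satisfies $\mu(I^{(n)})=O(n^{t2^{t-1}})$. In particular, $\sell(I)<\infty$.
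\end{headthm}

As in \cite{Montano}, the ring need not be local, and $\Min(I)$ may be replaced by $\Ass(R/I)$ in the definition of $I^{(n)}$.

The second theorem concerns valuations. Suppose that $R$ is a domain, and let $v$ be a valuation of $\Quot(R)$ that is nonnegative on $R$, with center $\frp$ and residue field $\kappa(v)$. It is \emph{divisorial} if $\trdeg_{\kappa(\frp)}\kappa(v)=\height\frp-1$. Divisorial valuations $v_1,\dots,v_s$ and real numbers $\lambda_1,\dots,\lambda_s>0$ determine an \emph{$\RR$-divisorial filtration} $\I=\{I_n\}_{n\ge0}$ by
\begin{equation}\label{eq:filtration}
I_n=\{f\in R\mid v_i(f)\ge n\lambda_i\text{ for }1\le i\le s\}.
\end{equation}
Its \emph{divisorial analytic spread} $\dell(\I)$ is defined like $\sell(I)$, with $I_n$ in place of $I^{(n)}$. Cutkosky \cite{Cutkosky} obtained $\dell(\I)\le2$ for rational $\lambda_i$ on excellent normal local rings of dimension two. The finiteness assertion below is \cite[Theorem~B]{Montano}.

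\begin{headthm}\label{thm:B}
Let $R$ be as in Theorem~\ref{thm:A}, and assume that it is a domain. Every $\RR$-divisorial filtration $\I=\{I_n\}_{n\ge0}$ of $R$ satisfies $\mu(I_n)=O(n^{t2^{t-1}})$. In particular, $\dell(\I)<\infty$.
\end{headthm}

The proofs in \cite{Montano} use Brodmann's theorem \cite{Brodmann} to write symbolic powers as saturations. Auxiliary variables then turn saturations, contractions and intersections into elimination ideals, and the main estimate is supplied by Dub\'e's bound for Gr\"obner bases \cite{Dube}. For homogeneous ideals, the degree bound of Asgharzadeh \cite[Proposition~5.2]{Asgharzadeh} and the regularity bound of Hoang and Tam \cite[Proposition~3.3]{HT} also go through saturation and elimination.\footnote{The preprint \cite{HC} of Hochster and Chen also discusses symbolic powers. Its full text was not available to us, and it is not part of this comparison.}

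Our point is that no elimination problem has to be solved. A single observation on associated graded rings gives both
\[
I^{(n)}=I^n:h^n\qquad\text{and}\qquad \{f\in R\mid v(f)\ge n\}=J^n:h^n,
\]
where in each case $h$ and $J$ do not depend on $n$. Membership in such an ideal is one linear equation with coefficients of degree $O(n)$, and an intersection of $s$ of them is a system of $s$ equations. We prove the required estimate for linear systems in full. Thus Brodmann's theorem, Gr\"obner bases and Dub\'e's bound all drop out, and only textbook facts are quoted. The exponents also improve: the argument of \cite{Montano} gives $t2^{t+1}$ in Theorem~\ref{thm:A}, and an exponent depending on the valuations in Theorem~\ref{thm:B}.

Two of our ingredients are old. Linear bounds for saturation exponents, such as Lemma~\ref{lem:colon}, are known from work of Katz and McAdam \cite{KM} and of Swanson \cite{Swanson}. Lemma~\ref{lem:linear} and its proof go back to Hermann \cite{Hermann}; see also \cite{Seidenberg} and \cite[Section~3]{Aschenbrenner}. The lifting to a polynomial ring and the final count of monomials are as in \cite{Montano}. What we add is the reduction of both theorems to linear systems, and in particular the colon formula for valuation ideals in Lemma~\ref{lem:valuation}.

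\section{Preliminary lemmas}

The first lemma replaces localization by a colon whose exponent is known.

\begin{lemma}\label{lem:colon}
Let $S$ be a Noetherian ring, $I\subseteq S$ an ideal, and $W\subseteq S$ a multiplicatively closed set. There is $h\in W$ such that, for all $n\ge0$,
\[
\{f\in S\mid wf\in I^n\text{ for some }w\in W\}=I^n:h^n.
\]
\end{lemma}

\begin{proof}
In the Noetherian ring $\bigoplus_{j\ge0}I^j/I^{j+1}$, the elements killed by some member of $W$ form an ideal. This ideal is finitely generated, so a single $h\in W$ kills it. Suppose that $wf\in I^n$ with $w\in W$. If $j<n$ and $h^jf\in I^j$, then the class of $h^jf$ in $I^j/I^{j+1}$ is killed by $w$, hence by $h$, and so $h^{j+1}f\in I^{j+1}$. Starting from $j=0$, we reach $h^nf\in I^n$. The other inclusion holds because $h^n\in W$.
\end{proof}

Next comes Hermann's estimate. The degree of a vector or matrix of polynomials is the largest total degree of an entry. We use $\deg_x$ in the same way for the degree in one variable $x$, and give zero the degree $-\infty$.

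\begin{lemma}\label{lem:linear}
Let $\Phi$ be a matrix over $A=\kk[x_1,\dots,x_t]$ with at most $r$ rows and of degree at most $d$, where $r,d\ge1$. Put $N=2rd$. Then $\ker\Phi$ is generated by vectors of degree at most $\sum_{j=0}^{t-1}N^{2^j}$.
\end{lemma}

\begin{proof}
Both $\ker\Phi$ and its subspace of vectors of degree at most a given number commute with extension of $\kk$. By faithful flatness we may therefore assume that $\kk$ is infinite. We use induction on $t$, the cases $t=0$ and $\Phi=0$ being clear.

Keeping only a maximal linearly independent set of rows does not change the kernel. After doing so and permuting the columns, we have $\Phi=(P\ \ Q)$ with $P$ square and $\delta=\det P\ne0$. After a linear change of variables, $\delta$ is, up to a scalar, monic in $x=x_t$ over $A'=\kk[x_1,\dots,x_{t-1}]$. Cramer's rule gives
\[
\ker\Phi=\{(y,z)\mid \delta y=Cz\},\qquad C=-\adj(P)\,Q,
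\]
where $\delta$ and $C$ have degree at most $rd$.

The solutions $(Cw,\delta w)$, with $w$ an arbitrary vector, form a submodule $K_0$ generated in degree at most $rd$. Given any solution $(y,z)$, divide the entries of $z$ by $\delta$ and subtract an element of $K_0$ to arrange that $\deg_xz<\deg_x\delta\le rd$. The equation $\delta y=Cz$ then forces $\deg_xy<rd$. Hence $\ker\Phi=K_0+K_1$, where $K_1$ is the $A'$-module of solutions of the form
\[
\xi=\sum_{0\le i<rd}\xi_ix^i,\qquad\text{with the $\xi_i$ vectors over $A'$.}
\]

For any vector $\xi$ of this form, $\deg_x(\Phi\xi)<2rd$. Comparing coefficients of powers of $x$ therefore turns $\Phi\xi=0$ into at most $r'=2r^2d$ linear equations over $A'$ in the entries of the $\xi_i$, with coefficients of degree at most $d$. Since $2r'd=N^2$, induction shows that their solutions are generated in degree at most $\sum_{j=1}^{t-1}N^{2^j}$. Passing from the $\xi_i$ back to $\xi$ raises the degree by less than $N$.
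\end{proof}

\begin{corollary}\label{cor:count}
Let $R$ be as in Theorem~\ref{thm:A}. Fix ideals $J_1,\dots,J_s\subseteq R$ and elements $h_1,\dots,h_s\in R$. For positive integers $m_1,\dots,m_s$ with maximum $m$,
\[
\mu\Bigl(\,\bigcap_{i=1}^s\,(J_i^{m_i}:h_i^{m_i})\Bigr)=O\bigl(m^{t2^{t-1}}\bigr).
\]
\end{corollary}

\begin{proof}
Let $R$ be a localization of $A/H$, where $A=\kk[x_1,\dots,x_t]$. After multiplication by units of $R$, the $h_i$ and the generators of the $J_i$ lift to $A$, giving elements $\tilde h_i$ and ideals $\tilde J_i$. Localization commutes with these colons and with finite intersections, so the ideal in the statement is $LR$, where
\[
L=\bigcap_{i=1}^s\bigl((\tilde J_i^{m_i}+H):_A\tilde h_i^{m_i}\bigr).
\]
Let $d\ge1$ bound the degrees of the $\tilde h_i$ and of fixed generators of $H$ and the $\tilde J_i$. Then $\tilde J_i^{m_i}+H$ has finitely many generators $g_{ij}$ of degree at most $dm$, and $L$ consists of the $f$-coordinates of the solutions $(f,(y_{ij}))$ of the $s$ linear equations
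\[
\tilde h_i^{m_i}f=\sum_jg_{ij}y_{ij}\qquad(1\le i\le s).
\]
By Lemma~\ref{lem:linear}, $L$ is generated by its elements of degree at most $e=t(2sdm)^{2^{t-1}}$. These form a $\kk$-vector space of dimension at most $(e+1)^t$, and a basis of it generates $LR$.
\end{proof}

The last lemma is needed only for Theorem~\ref{thm:B}. We first recall a standard fact (cf.\ \cite[Theorem~9.3.2]{HS}): \emph{if $R$ is a domain essentially of finite type over a field, then the ring $V$ of a divisorial valuation $v$ of $R$ is a DVR, and is a localization of a finitely generated $R$-algebra $B\subseteq V$.} To see this, let $\frp\ne0$ be the center of $v$. Adjoin to $R$ lifts to $V$ of a transcendence basis of $\kappa(v)$ over $\kappa(\frp)$, and let $B\subseteq V$ be the normalization of the resulting ring. By finiteness of normalization \cite[Corollary~13.13]{Eisenbud}, $B$ is a finitely generated $R$-algebra. The center $\frq\ne0$ of $v$ on $B$ satisfies the dimension inequality \cite[Theorem~15.5]{Matsumura}
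\[
\height\frq\le\height\frp-\trdeg_{\kappa(\frp)}\kappa(\frq)=1.
\]
So $B_\frq$ is a DVR, and $B_\frq\subseteq V\subsetneq\Quot(R)$ forces $V=B_\frq$.

\begin{lemma}\label{lem:valuation}
Let $R$ be a domain essentially of finite type over a field, and let $v$ be a divisorial valuation of $R$, scaled to have value group $\ZZ$. There are an ideal $J\subseteq R$ and an element $h\in R$ such that, for all $n\ge1$,
\[
\{f\in R\mid v(f)\ge n\}=J^n:h^n.
\]
\end{lemma}

\begin{proof}
Take $V$ and $B$ as above, and let $\pi$ be a uniformizer of $V$. Let $M\subseteq V$ be the $R$-module spanned by $1$, $\pi$ and finitely many algebra generators of $B$. Then $R=M^0\subseteq M\subseteq M^2\subseteq\cdots$, and each element of $V$ is a fraction $b/w$ with $v(w)=0$ and $b,w\in M^j$ for some $j$. Apply Lemma~\ref{lem:colon} to
\[
S=R[MT]=\bigoplus_{j\ge0}M^jT^j,\qquad I=\pi TS,\qquad W=\{wT^j\mid j\ge0,\ w\in M^j,\ v(w)=0\},
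\]
where $T$ is a variable, and let $uT^c\in W$ be the element it provides. We claim that, for $f\in R$,
\begin{equation}\label{eq:valuation}
v(f)\ge n\iff u^nf\in(\pi M^c)^n.
\end{equation}
The right side implies the left because $v(u)=0$ and $M\subseteq V$. Conversely, if $v(f)\ge n$, write $f/\pi^n=b/w$ as above. Then $(wT^{j+n})f=(\pi T)^n\,bT^j\in I^n$ and $wT^{j+n}\in W$, so $(uT^c)^nf\in(\pi T)^nS$. Taking the coefficient of $T^{cn}$ gives $u^nf\in\pi^nM^{cn}$, as claimed.

Now choose $0\ne g\in R$ with $gM^{c+1}\subseteq R$. Multiplying the right side of \eqref{eq:valuation} by $g^n$ shows that $J=g\pi M^c$ and $h=gu$ have the required property.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

Let $W$ be the complement of the union of the primes in $\Min(I)$, or in $\Ass(R/I)$ if that definition is used. An element $f$ lies in $I^{(n)}$ exactly when $I^n:f$ is contained in none of these primes. By prime avoidance, this means that $I^n:f$ meets $W$. Lemma~\ref{lem:colon} therefore gives $h\in R$ with $I^{(n)}=I^n:h^n$ for all $n$, and Corollary~\ref{cor:count} with $s=1$ gives $\mu(I^{(n)})=O(n^{t2^{t-1}})$. \qed

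\section{Proof of Theorem~\ref{thm:B}}

Write $I_n$ as in \eqref{eq:filtration}, and rescale each pair $(v_i,\lambda_i)$ so that $v_i$ has value group $\ZZ$. Let $J_i$ and $h_i$ be given by Lemma~\ref{lem:valuation} for $v_i$. For $n\ge1$ we have
\[
I_n=\bigcap_{i=1}^s\,(J_i^{m_i}:h_i^{m_i}),\qquad m_i=\lceil n\lambda_i\rceil.
\]
Since $\max_im_i=O(n)$, Corollary~\ref{cor:count} gives $\mu(I_n)=O(n^{t2^{t-1}})$. \qed

\end{document}
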